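\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Boolean Prime Ideal Theorem without Vitali sets: an elementary proof\footnote{2020 AMS subject classification 03E25, 03E35. Keywords: Boolean Prime Ideal Theorem, Dependent Choices, Vitali set, ultrafilter preservation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained construction of a model of ZF in which Dependent Choices and the Boolean Prime Ideal Theorem hold and no Vitali set exists. The only combinatorial tool is the pigeonhole principle for a probability measure.
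\end{abstract}

\section{Introduction}

The Boolean Prime Ideal Theorem (BPI) says that each nontrivial Boolean algebra has a prime ideal. We use it in an equivalent form: any consistent set of propositional formulas extends to a complete consistent one. Halpern and L\'evy \cite{HL} showed that BPI is strictly weaker than the Axiom of Choice. For the same problem in the presence of Dependent Choices (DC), see \cite{Pincus} and the introduction of \cite{Z}.

Kowalczyk and Zapletal \cite{KZ} conjectured that BPI and DC together do not even produce a Vitali set, that is, a set meeting each coset of $\mathbb{Q}$ in $\mathbb{R}$ exactly once. Their main result \cite[Theorem 1.2]{KZ} confirms this, from an inaccessible cardinal, for the restriction of BPI to $K_\sigma$ theories whose atomic formulas form a locally compact Polish space. Zapletal \cite{Z} then proved the whole conjecture without the inaccessible. We give a simpler proof of these results.

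\begin{theorem}
\label{main}
\textnormal{(ZFC)} Some generic extension has an inner model in which
\begin{enumerate}
\item ZF and DC hold;
\item no Vitali set exists;
\item each consistent propositional theory, on an arbitrary set of atomic formulas, has a consistent completion.
\end{enumerate}
\end{theorem}

\noindent The hypothesis is weaker than that of \cite[Theorem 1.2]{KZ}, and item (3) includes the $K_\sigma$ theories treated there.

The plan of the construction is due to Zapletal \cite{Z}. One forces with a countable support product of copies of the $\mathbb{E}_0$-forcing, retains only what can be seen from every tail of the generic function, and obtains BPI by taking limits along an ultrafilter which the forcing preserves. Such limits already occur in the proof of \cite[Theorem 5.1]{KZ}, and earlier models built from tails are studied in \cite[Section 4.2]{LZ} and \cite{Shani}. Our proof simplifies that of \cite{Z} in three places.

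\begin{itemize}
\item The crux is the preservation of an ultrafilter. In \cite[Fact 3.2]{Z} it is derived in outline from an earlier theorem that the product adds no independent reals, a complexity estimate, and Mathias's theory of Ramsey ultrafilters and analytic sets \cite{Mathias}. We prove what is needed outright, from the observation that a probability space has no room for many nearly disjoint sets of a given positive measure.
\item Our conditions are closed subsets of a compact group with large stabilizers. Trees and the Glimm--Effros dichotomy are not needed, and a step of a fusion amounts to taking a finite union of translates.
\item The model is defined by hereditary definability, as in \cite{Solovay}, and not as an intersection of generic extensions. A single automorphism then rules out Vitali sets, in the manner of Feferman \cite{Feferman}. This replaces the $\Delta$-system argument of \cite{Z} and the transfer of conditions between the extension and its tails.
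\end{itemize}

\noindent The Solovay model, balanced forcing, interpolation, and the partition theorems used in \cite{KZ} play no role.

Section~\ref{posetsection} introduces the poset and shows that names can be read continuously. Section~\ref{preservationsection} shows that it preserves an ultrafilter. Section~\ref{modelsection} defines the model and ends with the proof of Theorem~\ref{main}. Besides the basic theory of forcing and of $L$, we quote only the three textbook facts listed in the appendix.

Our notation follows \cite{Jech}. For a set $w$, $\OD_w$ is the class of sets definable from the parameter $w$ and ordinals. Inclusion modulo a finite set is written $\subseteq^*$. The ground model is $L$: Sections~\ref{posetsection} and~\ref{preservationsection} take place there, and $\omega_1$ always means $\omega_1^L$.

\section{Invariant closed sets}
\label{posetsection}

Let $I=\omega_1\times\omega$, and call $\{\alpha\}\times\omega$ its \emph{$\alpha$-th column}. The space $X=2^I$ is a compact abelian group under coordinatewise addition modulo $2$. Let $\Gamma$ be the subgroup of functions which take the value $1$ only finitely often, and let $\Gamma_\alpha$ consist of the elements of $\Gamma$ which vanish off the $\alpha$-th column. Any finite subset of $\Gamma$ generates a finite subgroup.

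We abbreviate $x\restriction(\gamma\times\omega)$ by $x|\gamma$. An ordinal $\gamma<\omega_1$ \emph{supports} a set $C\subseteq X$ if the truth of $x\in C$ depends only on $x|\gamma$. An element $b\in X$ \emph{stabilizes} $C$ if $C+b=C$. The set $C$ is \emph{constant on} $e\subseteq I$ if all its points have the same restriction to $e$.

\begin{definition}
The poset $P$ consists of the nonempty closed sets $p\subseteq X$ such that some countable ordinal supports $p$ and, for each $\alpha<\omega_1$, infinitely many elements of $\Gamma_\alpha$ stabilize $p$. It is ordered by inclusion.
\end{definition}

\noindent This is a presentation of the countable support product of $\omega_1$ copies of the $\mathbb{E}_0$-forcing, but we shall work only with the definition just given.

\begin{proposition}
\label{basic}
\begin{enumerate}
\item If $e\subseteq I$ is countable and meets each column in a finite set, then the conditions constant on $e$ are dense.
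\item For $b\in\Gamma$, the map $p\mapsto p+b$ is an automorphism of $P$. If $p\in P$ and $H$ is a finite subgroup of $\Gamma$, then $p+H\in P$.
\item Let $p_0\supseteq p_1\supseteq\cdots$ be nonempty closed sets supported by $\gamma<\omega_1$. Let $b_0,b_1,\dots$ be distinct elements of $\Gamma$ such that $b_j$ stabilizes $p_k$ whenever $j<k$. If for each $\alpha<\gamma$ infinitely many $b_j$ lie in $\Gamma_\alpha$, then $\bigcap_kp_k\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), given $x\in p\in P$, let $q=\{z\in p\colon z\restriction e=x\restriction e\}$. This set is nonempty, closed, and supported by a countable ordinal. In the infinite group of elements of $\Gamma_\alpha$ stabilizing $p$, those which vanish on $e$ form a subgroup of finite index, and they stabilize $q$. So $q\in P$.

Item (2) holds because whatever stabilizes $p$ also stabilizes its translates. In (3), the intersection is closed, supported by $\gamma$, and nonempty by compactness. It is stabilized by every $b_j$, and by every element of $\Gamma_\alpha$ for $\alpha\geq\gamma$.
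\end{proof}

\noindent By (1), a generic filter determines a function $y\colon I\to2$, where $y(i)=j$ if some condition in the filter consists of points with value $j$ at $i$. Let $\dot y$ be its name. A condition which is constant on $e$ forces $\dot y\restriction e$ to be the common restriction of its points. The next theorem is the usual continuous reading of names; compare \cite{KL} for products of trees.

\begin{theorem}
\label{reading}
Suppose that $p\Vdash\dot s\colon\omega\to\Ord$. There are a condition $q\leq p$, finite sets $e_k\subseteq I$, and functions $f_k\colon 2^{e_k}\to\Ord$ such that $q\Vdash\dot s(k)=f_k(\dot y\restriction e_k)$ for all $k\in\omega$.
\end{theorem}

\begin{proof}
We build conditions $p=p_0\supseteq p_1\supseteq\cdots$ and elements $b_k\in\Gamma$ so that $p_k$ is stabilized by the finite group $H_k$ generated by $\{b_j\colon j<k\}$.

Given $p_k$ and $H_k$, let $e_k$ be a finite set off which all elements of $H_k$ vanish. Choose a condition $r\leq p_k$ constant on $e_k$. Shrinking $r$ once for each $h\in H_k$, arrange that every translate $r+h$ decides $\dot s(k)$. Put $p_{k+1}=r+H_k$, which is a condition below $p_k$ stabilized by $H_k$. The translates $r+h$ are constant on $e_k$ with pairwise distinct restrictions. So there is a function $f_k\colon 2^{e_k}\to\Ord$ sending the restriction belonging to $r+h$ to the ordinal decided by $r+h$. Any condition below $p_{k+1}$ which is constant on $e_k$ is contained in one of the translates. Such conditions are dense below $p_{k+1}$, and therefore $p_{k+1}\Vdash\dot s(k)=f_k(\dot y\restriction e_k)$. To finish the step, choose an ordinal $\alpha_k<\omega_1$ and an element $b_k\in\Gamma_{\alpha_k}\setminus H_k$ stabilizing $p_{k+1}$.

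Along the way, pick an ordinal $\gamma_k$ supporting $p_k$. By the usual bookkeeping, the $\alpha_k$ can be chosen so that each ordinal below $\sup_k\gamma_k$ occurs among them infinitely often. Then $q=\bigcap_kp_k$ is a condition by Proposition~\ref{basic}(3).
\end{proof}

\section{A preservation theorem}
\label{preservationsection}

\begin{theorem}
\label{preservation}
There is a $\subseteq^*$-decreasing sequence $\langle A_\xi\colon\xi<\omega_1\rangle$ of infinite subsets of $\omega$ such that $P$ forces $U=\{a\subseteq\omega\colon\exists\xi\ A_\xi\subseteq^*a\}$ to be a nonprincipal ultrafilter.
\end{theorem}

\noindent The theorem rests on the following proposition. Its statement belongs to the family of parametrized partition theorems of \cite{DLT,SZ}, and in forcing terms it is the absence of independent reals quoted in \cite{Z}. The proof alternates two classical pigeonhole arguments. The first is a weak form of the intersectivity lemma of \cite{Bergelson}. The second is Poincar\'e recurrence, iterated as in Szemer\'edi's cube lemma \cite{Szemeredi}.

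\begin{proposition}
\label{partition}
Let $p\in P$, let $A\subseteq\omega$ be infinite, and let $Z_k\subseteq X$ be clopen for $k\in A$. There are a condition $q\leq p$ and an infinite set $B\subseteq A$ such that either $q\subseteq Z_k$ for all $k\in B$, or $q\cap Z_k=\emptyset$ for all $k\in B$.
\end{proposition}

\begin{proof}
Let $K$ be the group of all elements of $X$ stabilizing $p$. Every element of $X$ is its own inverse, so $K=\bigcap_{x\in p}(p+x)$, and $K$ is compact. Translate the Haar measure of $K$ by a point of $p$. The result is a $K$-invariant Borel probability measure $\lambda$ on $X$ with $\lambda(p)=1$. Call a sequence $\langle C_l\colon l\in A\rangle$ of closed sets \emph{large} if $\limsup_l\lambda(C_l)>0$.

\begin{claim}
\label{pigeon}
Suppose that $\langle C_l\colon l\in A\rangle$ is large.
\begin{enumerate}
\item There are infinitely many $k\in A$ such that $\langle C_l\cap C_k\colon l\in A\rangle$ is large.
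\item For each $\alpha<\omega_1$, there are infinitely many $b\in K\cap\Gamma_\alpha$ such that $\langle C_l\cap(C_l+b)\colon l\in A\rangle$ is large.
\end{enumerate}
\end{claim}

\begin{proof}
Write $\varepsilon=\limsup_l\lambda(C_l)$. For (1), let $m\in\omega$. Choose a finite set $F\subseteq A\setminus m$ such that $\bigcup_{k\in F}C_k$ covers $\bigcup_{k\in A\setminus m}C_k$ up to a set of measure at most $\varepsilon/2$. For every $l\in A\setminus m$,
\[
\sum_{k\in F}\lambda(C_l\cap C_k)\geq\lambda(C_l)-\varepsilon/2.
\]
Thus one of the summands has positive upper limit in $l$, and this gives a suitable $k\geq m$.

For (2), let $H$ be any finite subgroup of $\Gamma$; we find a suitable $b$ outside $H$. Let $N>1/\varepsilon$ be an integer. As $K\cap\Gamma_\alpha$ is infinite, it has elements $g_0,\dots,g_{N-1}$ in distinct cosets of $H$. The union of the sets $C_l+g_i$ for $i<N$ has measure at most $1$, so by inclusion--exclusion and the invariance of $\lambda$,
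\[
\sum_{i<j<N}\lambda\bigl(C_l\cap(C_l+g_i+g_j)\bigr)\geq N\lambda(C_l)-1.
\]
Again one of the summands has positive upper limit, and the corresponding $b=g_i+g_j$ works.
\end{proof}

\noindent Fix a nonzero $\gamma<\omega_1$ supporting $p$ and all the sets $Z_k$, and let $\langle\alpha_i\colon i\in\omega\rangle$ list the ordinals below $\gamma$, each infinitely often. Replacing all $Z_k$ by their complements if necessary, we may assume that the sets $C^0_l=p\cap Z_l$ form a large sequence.

Given a large sequence $\langle C^i_l\colon l\in A\rangle$, use Claim~\ref{pigeon}(1) to choose $k_i\in A$, different from the earlier choices, so that the sets
\[
E^i_l=C^i_l\cap p_i,\qquad\text{where } p_i=C^i_{k_i},
\]
form a large sequence. Then use Claim~\ref{pigeon}(2) to choose $b_i\in K\cap\Gamma_{\alpha_i}$, different from the earlier choices, so that the sets
\[
C^{i+1}_l=E^i_l\cap(E^i_l+b_i)
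\]
form a large sequence.

By induction on $i$, each $C^i_l$ is a closed subset of $p\cap Z_l$, supported by $\gamma$ and stabilized by $b_j$ for all $j<i$. The sets $p_i$ are nonempty by largeness, and $p_{i+1}\subseteq p_i$. Hence $q=\bigcap_ip_i$ is a condition by Proposition~\ref{basic}(3). It is contained in $p\cap Z_k$ for each $k$ in $B=\{k_i\colon i\in\omega\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{preservation}]
By the Continuum Hypothesis, there are only $\aleph_1$ pairs consisting of a condition and an $\omega$-sequence of clopen subsets of $X$. List them in order type $\omega_1$. At stage $\xi$, choose an infinite set $A\subseteq\omega$ with $A\subseteq^*A_\eta$ for all $\eta<\xi$. Apply Proposition~\ref{partition} to $A$ and the $\xi$-th pair, and let $A_\xi$ be the resulting set $B$. Clearly $U$ is forced to be a proper filter containing the cofinite sets.

Suppose that $p\Vdash\dot s\colon\omega\to2$. Take $q\leq p$, $e_k$, and $f_k$ as in Theorem~\ref{reading}, and put $Z_k=\{x\in X\colon f_k(x\restriction e_k)=1\}$. The pair formed by $q$ and $\langle Z_k\colon k\in\omega\rangle$ was treated at some stage $\xi$. So there is a condition $r\leq q$ which is contained in $Z_k$ for all $k\in A_\xi$, or disjoint from $Z_k$ for all $k\in A_\xi$. Since $r$ forces $\dot y\restriction e_k$ to be the restriction of a point of $r$, it forces $\dot s$ to be constant on $A_\xi$. By density, $U$ is forced to be an ultrafilter.
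\end{proof}

\section{The model}
\label{modelsection}

Let $G\subseteq P$ be generic over $L$, and let $y\colon I\to2$ be the associated function. We now work in $L[G]$; in particular, definability is computed there. All elements of $L$ are ordinal definable, and hence so is the ultrafilter $U$ of Theorem~\ref{preservation}.

\begin{definition}
For $z\in2^I$ and $n\in\omega$, the \emph{$n$-th tail} of $z$ is the function $z^n=z\restriction(\omega_1\times(\omega\setminus n))$. Put
\[
Y=\{z\in2^I\colon\exists n\ z^n=y^n\}.
\]
Let $D$ be the union of the classes $\OD_{\langle Y,s\rangle}$ over all $s\colon\omega\to\Ord$. The model $M$ consists of the sets $a$ such that the transitive closure of $\{a\}$ is contained in $D$.
\end{definition}

\noindent The first proposition is Solovay's argument \cite{Solovay} with the extra parameter $Y$.

\begin{proposition}
\label{dc}
$M$ is an inner model of ZF+DC containing all reals of $L[G]$.
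\end{proposition}

\begin{proof}
Countably many $\omega$-sequences of ordinals can be merged into one. So any set definable from ordinals and finitely many members of $D$ is in $D$. It follows that the transitive class $M$ is closed under the G\"odel operations. Since $M$ is definable from $Y$, it also follows that $M\cap V_\xi\in M$ for every ordinal $\xi$. By Fact~\ref{innerfact}, $M$ is an inner model of ZF.

Given $a_k\in M$ for $k\in\omega$, choose $s_k$ and $\xi_k$ with $a_k=\pi(\langle Y,s_k\rangle,\xi_k)$, where $\pi$ is as in Fact~\ref{odfact}. Merging all $s_k$ and $\xi_k$ shows that $\langle a_k\colon k\in\omega\rangle\in M$. Thus $M$ is closed under $\omega$-sequences, so it contains all reals and inherits DC from $L[G]$.
\end{proof}

\begin{proposition}
\label{parameters}
Let $a\in D$.
\begin{enumerate}
\item There is $\alpha<\omega_1$ such that $a\in\OD_{\langle Y,y|\alpha\rangle}$.
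\item For every $n\in\omega$, $a\in\OD_{y^n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say $a\in\OD_{\langle Y,s\rangle}$. By Theorem~\ref{reading} and genericity, there is a sequence $\langle e_k,f_k\colon k\in\omega\rangle$ in $L$ with $s(k)=f_k(y\restriction e_k)$ for all $k$. Take $\alpha<\omega_1$ such that $\bigcup_ke_k\subseteq\alpha\times\omega$. Then $s\in\OD_{y|\alpha}$, which proves (1).

By Proposition~\ref{basic}(1) and genericity, $y\restriction(\alpha\times n)$ belongs to $L$. Therefore $y|\alpha\in\OD_{y^n}$. As $Y\in\OD_{y^n}$ too, (2) follows from (1).
\end{proof}

\noindent The first item will exclude Vitali sets. The second supplies the completions, by the limit argument of \cite[Proposition 2.7]{Z}.

\begin{proposition}
\label{vitali}
There is no Vitali set in $M$.
\end{proposition}

\begin{proof}
Suppose that $S\in M$ is one. By Proposition~\ref{parameters}(1), $S=\pi(\langle Y,y|\alpha\rangle,\xi)$ for some $\alpha<\omega_1$ and some ordinal $\xi$. For $z\in2^I$, write $\rho(z)=\sum_nz(\alpha,n)3^{-n}$. There is a rational number $t$ with $\rho(y)+t\in S$, and so there is $p\in G$ such that
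\[
p\Vdash\rho(\dot y)+t\in\pi(\langle\dot Y,\dot y|\alpha\rangle,\xi),
\]
where $\dot Y$ names the set defined from $\dot y$ as above.

Choose a nonzero $b\in\Gamma_\alpha$ stabilizing $p$. The filter $G'=\{q+b\colon q\in G\}$ is generic over $L$, it contains $p$, and $L[G']=L[G]$. Its associated function $y+b$ yields the same set $Y$, and $(y+b)|\alpha=y|\alpha$. By the forcing theorem applied to $G'$, $\rho(y+b)+t\in S$. But $\rho(y+b)-\rho(y)$ is a nonempty finite sum of distinct powers of $3$ with signs, hence a nonzero rational. This contradicts the choice of $S$.
\end{proof}

\begin{proposition}
\label{bpi}
In $M$, each consistent propositional theory has a consistent completion.
\end{proposition}

\begin{proof}
Let $T\in M$ be a consistent theory and let $\Phi\in M$ be the set of all formulas of its language. Derivations are finite, so consistency means the same in $M$ and in $L[G]$.

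For any set $w$, define $T(w)$ as follows. Start with $T$, run through the list $\pi(w,0),\pi(w,1),\dots$, and add each element of $\Phi$ encountered whenever this keeps the theory consistent. By Proposition~\ref{parameters}(2), $\Phi\subseteq\OD_{y^n}$, so $T(y^n)$ is a consistent completion of $T$ for every $n$. For $z\in Y$, put
\[
T_z=\{\phi\in\Phi\colon\{n\in\omega\colon\phi\in T(z^n)\}\in U\}.
\]
The theory $T_y$ contains $T$. It is complete because $U$ is an ultrafilter, and it is consistent because each of its finite subsets is contained in some $T(y^n)$.

If $z\in Y$, then $z^n=y^n$ for all but finitely many $n$, so $T_z=T_y$. Thus $T_y$ can be defined from $Y$, $T$, $\Phi$, and $U$ as the common value of the sets $T_z$ for $z\in Y$. It follows that $T_y\in D$, and since $T_y\subseteq\Phi\subseteq M$, also $T_y\in M$.
\end{proof}

\noindent To prove Theorem~\ref{main}, let $V$ be any model of ZFC and force over it with the poset $P$ as computed in $L$. The generic filter $G$ is also generic over $L$, and $M\subseteq L[G]$ is an inner model of $V[G]$. The three items of the theorem hold in $M$ by Propositions~\ref{dc}, \ref{vitali}, and~\ref{bpi} respectively.\qed

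\section{Appendix: the facts quoted}

The first fact is the existence of Haar measure. The other two are found in \cite[Chapter 13]{Jech}.

\begin{fact}
A compact Hausdorff abelian group carries a translation invariant Borel probability measure.
\end{fact}

\begin{fact}
\label{odfact}
There is a class function $\pi$, definable without parameters, such that $\OD_w=\{\pi(w,\xi)\colon\xi\in\Ord\}$ for every set $w$.
\end{fact}

\begin{fact}
\label{innerfact}
\textnormal{\cite[Theorem 13.9]{Jech}} Let $M$ be a transitive class closed under the G\"odel operations, such that each subset of $M$ is included in an element of $M$. Then $M$ is an inner model of ZF.
\end{fact}

\begin{thebibliography}{99}

\bibitem{Bergelson} V. Bergelson. Sets of recurrence of $\mathbb{Z}^m$-actions and properties of sets of differences in $\mathbb{Z}^m$. \emph{J. London Math. Soc. (2)} 31 (1985), 295--304.

\bibitem{DLT} C. A. Di Prisco, J. Llopis, and S. Todorcevic. Parametrized partitions of products of finite sets. \emph{Combinatorica} 24 (2004), 209--232.

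\bibitem{Feferman} S. Feferman. Some applications of the notions of forcing and generic sets. \emph{Fund. Math.} 56 (1965), 325--345.

\bibitem{HL} J. D. Halpern and A. L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I, AMS, 1971.

\bibitem{Jech} T. Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{KL} V. Kanovei and V. Lyubetsky. Non-uniformizable sets with countable cross-sections on a given level of the projective hierarchy. arXiv:1712.00769.

\bibitem{KZ} J. Kowalczyk and J. Zapletal. More on the Boolean Prime Ideal Theorem. arXiv:2607.16747, 2026.

\bibitem{LZ} P. Larson and J. Zapletal. \emph{Geometric Set Theory}. Mathematical Surveys and Monographs, AMS, 2020.

\bibitem{Mathias} A. R. D. Mathias. Happy families. \emph{Ann. Math. Logic} 12 (1977), 59--111.

\bibitem{Pincus} D. Pincus. Adding dependent choice to the prime ideal theorem. In \emph{Logic Colloquium 76}, North-Holland, 1977.

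\bibitem{Shani} A. Shani. Classifying invariants for $E_1$: a tail of a generic real. arXiv:2112.12881.

\bibitem{SZ} S. Shelah and J. Zapletal. Ramsey theorems for product of finite sets with submeasures. \emph{Combinatorica} 31 (2011), 225--244.

\bibitem{Solovay} R. M. Solovay. A model of set-theory in which every set of reals is Lebesgue measurable. \emph{Ann. of Math. (2)} 92 (1970), 1--56.

\bibitem{Szemeredi} E. Szemer\'edi. On sets of integers containing no four elements in arithmetic progression. \emph{Acta Math. Acad. Sci. Hungar.} 20 (1969), 89--104.

\bibitem{Z} J. Zapletal. The Boolean prime ideal theorem and Vitali sets. arXiv:2609.17087, 2026.

\end{thebibliography}

\end{document}
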